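\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\A{{\mathbb A}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\D{{\mathfrak D}}
\def\bD{{\mathbf D}}
\def\bN{{\mathbf N}}
\def\bp{{\mathbf p}}
\def\mm{{\mathfrak m}}
\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\l{\langle}
\def\r{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Thermoelastic bodies with second sound]
{On the stability of thermoelastic bodies\\ with second sound}
\author{Claude}
\date{Autonomous unpublished manuscript}

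\begin{document}

\begin{abstract}
We study the equations
$$
\begin{cases}
u_{tt}-\Delta u-(b-1)\nabla\dv u+\delta\nabla\theta=0\\
\noalign{\vskip1mm}
\displaystyle
\theta_t-\frac1\beta\int_0^\infty g(s)\Delta\theta(t-s)\,\d s+\delta\dv u_t=0
\end{cases}
$$
of a clamped thermoelastic body in $\R^d$, $d\geq2$, with Gurtin-Pipkin heat conduction.
Exponential stability is characterized for all values of the parameters and without
symmetry assumptions. The stability number $\chi_g$ of the Timoshenko beam enters through its sign.
When $\chi_g\leq0$, the decay is exponential if and only if no billiard trajectory lies in a hyperplane and
no Dirichlet eigenfield is divergence free.
In the plane, second sound never destroys the exponential stability of the Fourier model, and can create it.
We also prove that the energy of regular solutions is $O(1/t)$ in every plane body with no undamped modes.
The same results hold for the Cattaneo law.
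\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded connected open set with $C^\infty$ boundary and outer unit normal $n$.
We make the usual assumption of geometric optics that no straight line has a contact of infinite order with
$\partial\Omega$. This holds, for instance, if $\partial\Omega$ is analytic.
The displacement $u$, the relative temperature $\theta$ and the heat flux $q$ of a homogeneous isotropic body
occupying $\Omega$ satisfy
\begin{equation}
\label{SYS}
\begin{cases}
u_{tt}-Lu+\delta\nabla\theta=0,\\
\theta_t+\dv q+\delta\dv u_t=0,
\end{cases}
\qquad L=\Delta+(b-1)\nabla\dv,
\end{equation}
where $b>1$ and $\delta>0$. The units are chosen so that density, heat capacity and shear modulus equal $1$.
We impose the boundary conditions
$$u=0,\qquad\theta=0\qquad\text{on }\partial\Omega.$$
Heat is coupled only to the dilatation $\dv u$. Hence a shear wave loses energy only if the boundary converts it
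into a longitudinal one. In particular, any nonzero solution of
$$-\Delta u=\lambda^2u,\qquad \dv u=0,\qquad u_{|\partial\Omega}=0$$
produces an undamped vibration, whatever the law for $q$. We call it an {\it isothermal mode}.

\subsection{The Fourier thermal law}
For the classical law
\begin{equation}
\label{FOU}
\beta q+\nabla\theta=0,\qquad\beta>0,
\end{equation}
Dafermos \cite{D68} proved that all solutions decay if there are no isothermal modes.
Whether the decay is uniform depends on the shape of the body. Lebeau and Zuazua \cite{LZ}
related this question to the rays of geometric optics, and showed that the answer is negative
for convex bodies (see also Koch \cite{KO}). Burq and Lebeau \cite{BL} completed the characterization
in dimensions two and three by describing how polarization propagates along the boundary.

\subsection{The Cattaneo thermal law}
With the relaxed law
\begin{equation}
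\label{CAT}
\tau q_t+\beta q+\nabla\theta=0,\qquad\tau>0,
\end{equation}
system \eqref{SYS} becomes the Lord-Shulman model \cite{LS} of thermoelasticity with second sound.
Racke proved exponential stability in one dimension \cite{R02} and for radially symmetric solutions in dimensions
two and three \cite{R03}. In both cases shear waves are absent.
We know of no counterpart of \cite{BL,LZ} for general solutions.
The answer cannot be read off from the Fourier case, since passing from \eqref{FOU} to \eqref{CAT}
destroys exponential stability for certain beams and plates \cite{FR,QR}.

\subsection{The Gurtin-Pipkin thermal law}
We work with the hereditary law \cite{GP}
\begin{equation}
\label{GPL}
\beta q(t)+\int_0^\infty g(s)\nabla\theta(t-s)\,\d s=0,
\end{equation}
for a convex summable kernel $g$ as in Section~\ref{FSN}, and we call $S(t)$ the contraction semigroup
generated by \eqref{SYS} and \eqref{GPL}.
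Dell'Oro and Pata \cite{DP}, extending \cite{SJR}, showed that a Timoshenko beam with this law is
exponentially stable exactly when a certain number $\chi_g$ vanishes. When their constants $\rho_1,\rho_2,\rho_3,\kappa$
equal $1$, this number is
$$\chi_g=\Big[1-\frac1k\Big]\Big[1-\frac1b\Big]-\frac{\delta^2}{kb},\qquad k=\frac{g(0)}\beta.$$
The same number governs the body. Shear waves travel at speed $1$, and there are two longitudinal waves,
whose speeds $0<c_-<\sqrt b<c_+$ solve
\begin{equation}
\label{SPEED}
(c^2-b)(c^2-k)=\delta^2c^2.
\end{equation}
Since $\chi_g=(1-c_-^{-2})(1-c_+^{-2})$, the sign of $\chi_g$ is that of $c_--1$.

A {\it ray} is a Lipschitz curve $x:\R\to\overline\Omega$ whose velocity $\xi=\dot x$ satisfies
$$|\xi|=1,\qquad \d\xi=-n(x)\,\d\sigma,$$
where $\sigma\geq0$ is a Radon measure carried by the contact times $\{t:x(t)\in\partial\Omega\}$.
Thus rays are billiard trajectories, which may glide along the boundary. Reflections are the atoms of $\sigma$.
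For $f$ of locally bounded variation, we set
$$f^\circ(t)=\tfrac12\big[f(t+)+f(t-)\big].$$
At a contact time $\zeta=\xi^\circ$ is tangent to $\partial\Omega$, and $|\zeta|$ is the sine of the
angle of incidence. Let
$$
\E=\begin{cases}
\{\zeta:\,1/c_-\leq|\zeta|\leq1\}&\text{if }\chi_g>0,\\
\emptyset&\text{if }\chi_g\leq0.
\end{cases}
$$
Define $\alpha_\pm>0$ by $\alpha_++\alpha_-=1$ and $\alpha_+c_+^{-2}+\alpha_-c_-^{-2}=b^{-1}$.
For $\zeta\in\E$, put
$$m=\frac{\zeta-\i\omega n}{|\zeta|^2},\qquad
\omega=\alpha_+\sqrt{|\zeta|^2-c_+^{-2}}+\alpha_-\sqrt{|\zeta|^2-c_-^{-2}},$$
and put $m=0$ for $\zeta\notin\E$. The dot will always denote the bilinear product of $\C^d$.

\begin{definition}
A ray is {\it isothermal} if there is a function $e:\R\to\C^d$ of locally bounded variation, not a.e.\ zero, such that
\begin{equation}
\label{POL}
e\cdot\xi=0,\qquad \d e=(n\cdot e^\circ)\,m\,\d\sigma,\qquad
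n\cdot e^\circ=0\quad\sigma\text{-a.e.\ where }\zeta\notin\E.
\end{equation}
\end{definition}

Here $e$ is the polarization of a shear wave following the ray. The last condition says that this wave
never radiates a longitudinal one. Our main result is the following.

\begin{theorem}
\label{MAIN}
The semigroup $S(t)$ is exponentially stable if and only if $\Omega$ has neither isothermal modes
nor isothermal rays.
\end{theorem}

\subsection*{Plan of the paper}
Section~\ref{Comp} makes the criterion explicit, states two further theorems for plane bodies and compares them
with earlier work. Section~\ref{FSN} fixes the setting. In Section~\ref{Sem} the memory is removed from the problem,
and Section~\ref{Aux} introduces the measures describing high frequency solutions.
Theorem~\ref{MAIN} is proved in Sections~\ref{Suf} and~\ref{Nec}, and the results for plane bodies
in Sections~\ref{Poly} and~\ref{More}.

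\section{Comparison with Earlier Results}
\label{Comp}

\subsection{The Timoshenko case}
In the beam of \cite{DP}, shear energy is transferred in the interior. This requires a resonance
between two speeds, hence the equality $\chi_g=0$. In a body the transfer occurs at the boundary, and the relevant
condition is an inequality.

\begin{proposition}
\label{EXPL}
\begin{itemize}
\item[(i)] If $\chi_g\leq0$, a ray is isothermal if and only if it lies in a hyperplane.
\item[(ii)] If $\chi_g>0$ and $d=2$, a ray is isothermal if and only if it has no reflection with
$0<|\zeta|<1/c_-$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Here $m=0$, so $e$ is constant and $e\cdot\dot x=0$. Conversely, if $e\cdot\xi=0$ for a constant vector $e\neq0$, then
$(n\cdot e)\,\d\sigma=0$.

(ii) At a reflection with $0<|\zeta|<1/c_-$, conditions \eqref{POL} make $e$ orthogonal to both $n$ and $\zeta$. So $e$ vanishes there,
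whereas $|e|$ is constant (see Subsection~\ref{Rays}). If there are no such reflections, write $e=z\,\xi^\perp$ with $z$ scalar.
Then \eqref{POL} amounts to $\d z=-\i\omega|\zeta|^{-2}z^\circ\d\sigma$ where $\zeta\in\E$,
with a change of sign of $z$ at each normal reflection. This has a solution with $|z|=1$.
\end{proof}

Call {\it double normal} a segment in $\overline\Omega$ orthogonal to $\partial\Omega$ at both ends. The ray bouncing along it is
always isothermal, with $e$ constant. So no convex body is exponentially stable.

\subsection{The Fourier case}
In the plane, second sound has the opposite effect to the one found in \cite{FR,QR} for thin structures.

\begin{theorem}
\label{COMP}
Let $d=2$.
\begin{itemize}
\item[(i)] If the Fourier system \eqref{SYS}-\eqref{FOU} is exponentially stable, so is $S(t)$, for every kernel $g$.
\item[(ii)] There is a domain $\Omega_*$, independent of $b,\delta,\beta,g$, on which the Fourier system is never
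exponentially stable, while $S(t)$ is exponentially stable if and only if $\chi_g\leq0$.
\end{itemize}
\end{theorem}

The polynomial decay proved in \cite{LZ} for plane bodies with the Fourier law also persists.
Below, $\A$ is the generator of $S(t)$ on the energy space $\H$.

\begin{theorem}
\label{POLY}
If $d=2$ and $\Omega$ has no isothermal modes, there is $C>0$ such that
$$\|S(t)z\|_\H^2\leq\frac Ct\,\|\A z\|_\H^2,\qquad\forall t>0,\ \forall z\in\D(\A).$$
\end{theorem}

We do not address the optimality of this rate, nor the construction of exponentially stable bodies for $d\geq3$.

\subsection{The Cattaneo case}
Theorems~\ref{MAIN}, \ref{COMP} and~\ref{POLY} hold for \eqref{SYS} with the law \eqref{CAT}, taking $k=1/\tau$.
This is shown at the end of Section~\ref{Sem}.

\subsection{The method}
The plan of reducing to a conservative system and following the polarization of shear waves is that of \cite{BL,LZ};
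see \cite{DU} for its use in magnetoelasticity.
The new features are the second longitudinal wave, and the fact that it can be slower than the shear wave,
or glance together with it when $\chi_g=0$.
Our transport identity is a matrix version of the one of G\'erard and Leichtnam \cite{GL} (see also \cite{BDL}).
Instead of the propagation theorem of \cite{BL}, we fill in the jumps of the velocity and use Ambrosio's superposition principle.
Filling in jumps is a known device, both for billiards \cite{AO} and for continuity equations \cite{ARS}.
The use of waves concentrated on one ray to disprove observability is classical (see \cite{BG}).

\section{Functional Setting and Notation}
\label{FSN}

\subsection{Assumptions on the memory kernel}
These are the assumptions of \cite{DP}. The function $\mu=-g'/\beta$ is nonnegative, nonincreasing and absolutely continuous
on $\R^+$, with $0<\mu(0)<\infty$, and $\mu'+\eps_0\mu\leq0$ for some $\eps_0>0$. Note that $\int_0^\infty\mu(s)\,\d s=k$.

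\subsection{Functional spaces}
All spaces are complex, and $\l\cdot,\cdot\r$, $\|\cdot\|$ refer to $L^2(\Omega)$.
The space $H_0^1=H_0^1(\Omega)$ carries the gradient norm, and $\M=L^2(\R^+,\mu\,\d s;H_0^1)$. The energy space is
$$\H=(H_0^1)^d\times(L^2)^d\times L^2\times\M,$$
with
$$\|(u,\tilde u,\theta,\eta)\|_\H^2=\|\nabla u\|^2+(b-1)\|\dv u\|^2+\|\tilde u\|^2+\|\theta\|^2+\|\eta\|_\M^2.$$
Let $T\eta=-\eta'$, with domain $\D(T)=\{\eta\in\M:\eta'\in\M,\ \eta(0)=0\}$, and let
$\Gamma[\eta]=-\int_0^\infty\mu'\|\nabla\eta\|^2\d s$. For $\eta\in\D(T)$ we have (see \cite{DP,GrP})
\begin{equation}
\label{MEM}
2\,{\rm Re}\l T\eta,\eta\r_\M=-\Gamma[\eta]\leq-\eps_0\|\eta\|_\M^2,\qquad
\int_0^\infty\mu\, T\eta\,\d s=\int_0^\infty\mu'\eta\,\d s.
\end{equation}

\subsection{Basic facts on rays}
\label{Rays}
Fix $\varrho\in C^\infty(\overline\Omega)$, negative in $\Omega$ and equal to $-{\rm dist}(x,\partial\Omega)$ near the boundary. We
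extend the normal as $n=\nabla\varrho$, and set
$$\varkappa(x,\xi)=\xi\cdot\nabla^2\varrho(x)\,\xi.$$
At a contact time, $\sigma(\{t\})=2\sqrt{1-|\zeta|^2}$. We will use the Leibniz rule
$\d(f_1f_2)=f_1^\circ\d f_2+f_2^\circ\d f_1$.

\begin{lemma}
\label{UNIQ}
An arc of ray is determined by its position and one-sided velocity at a single time.
\end{lemma}

\begin{proof}
In the absence of contacts of infinite order, a generalized bicharacteristic of Melrose and Sj\"ostrand is determined by
any of its points \cite[Section~24.3]{HO}. We check that rays are such curves.
Transversal contacts are isolated specular reflections. Near the boundary, $\xi-(n\cdot\xi)n$ is Lipschitz in $t$.
So is $\varkappa$, because $\nabla^2\varrho\,n=0$. Along the ray,
$$\d\dot\varrho=\varkappa\,\d t-\d\sigma,\qquad \d(\dot\varrho^2)=2\varkappa\dot\varrho\,\d t.$$
Let $t=0$ be a tangential contact. If $\varkappa(0)<0$, then $\varrho$ is strictly concave near $0$. The contact is isolated
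and the ray is straight there. If $\varkappa(0)\geq0$, the function $E=\dot\varrho^2-2\varkappa(0)\varrho\geq\dot\varrho^2$ satisfies
$|\dot E|\leq C|t|\sqrt E$. Hence $\dot\varrho=O(t^2)$, so that $(x,\xi)$ is differentiable at $0$, with derivative the gliding field.
These are the defining properties of a generalized bicharacteristic.
\end{proof}

\begin{lemma}
\label{ALG}
Let $\zeta\perp n$ and $r=1-|\zeta|^2\geq0$. If two pairs $(D_j,N_j)\in\C^d\times\C^d$ satisfy
\begin{equation}
\label{REL}
D=-(n\cdot N)\,m,\qquad\zeta\cdot N+r\,n\cdot D=0,
\end{equation}
then $D_1\cdot\overline{N_2}+N_1\cdot\overline{D_2}=0$.
\end{lemma}

\begin{proof}
This is trivial if $m=0$. Otherwise \eqref{REL} gives $N\cdot\overline m=\i a\,(n\cdot N)$, with the real number
$a=\omega(|\zeta|^2-r)/|\zeta|^4$. The two terms then equal $\pm\i a(n\cdot N_1)\overline{(n\cdot N_2)}$.
\end{proof}

If $f\cdot\xi=0$ and $\d f=-D\,\d\sigma$ along a ray, the identity $(f\cdot\xi)^\circ=0$ reads
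\begin{equation}
\label{AVE}
\zeta\cdot f^\circ+(1-|\zeta|^2)\,n\cdot D=0\qquad\sigma\text{-a.e.}
\end{equation}
Lemma~\ref{ALG} and the Leibniz rule then show that $|e|$ is constant for every solution of \eqref{POL}.

\subsection{Characteristics}
\label{Char}
Consider the compact set
$$\K=\{x\in\Omega,\ |\xi|=1\}\cup\{x\in\partial\Omega,\ |\xi|\leq1\}$$
and its glancing part $\G=\{x\in\partial\Omega,\ |\xi|=1,\ n\cdot\xi=0\}$. On $\K$ we define
$$V=\big(\gamma\xi,\,-(1-\gamma)n\big),\qquad
\gamma=\begin{cases}1&\text{if }x\in\Omega,\\ (1+\max\{\varkappa,0\})^{-1}&\text{on }\G,\\ 0&\text{elsewhere.}\end{cases}$$
A {\it characteristic} is a Lipschitz curve $s\mapsto(x,\xi)\in\K$ with derivative $V(x,\xi)$ for a.e.\ $s$.

In the time variable $t(s)=\int_0^s\gamma$, a characteristic becomes an arc of ray, with $\sigma$ the image of
$(1-\gamma)\,\d s$. Since $(n\cdot\xi)'=\gamma\varkappa-(1-\gamma)$ and $n\cdot\xi$ is bounded, $t\to\pm\infty$ as $s\to\pm\infty$.
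The characteristic is recovered from the ray through $\d s=\d t+\d\sigma$, each jump of $\xi$ being traversed linearly.
By Lemma~\ref{UNIQ}, a characteristic is determined by any of its points.

We recall the {\it superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $W$ be a bounded Borel vector field on
$\R^N$. Let $\pi_s$, for $s$ in a compact interval, be a narrowly continuous family of finite nonnegative measures with
$\partial_s\pi_s+\dv(W\pi_s)=0$. Then there is a nonnegative measure on the absolutely continuous integral curves of $W$
whose marginal at each $s$ is $\pi_s$. If all $\pi_s$ are carried by a closed set, almost all these curves stay in it.

\begin{lemma}
\label{FLOW}
Let $\pi\geq0$ be a finite measure on $\K$, and let $P,Q$ be bounded Borel functions such that
$\dv(V\pi)=0$ and $\dv(PV\pi)=Q\pi$ in $\R^{2d}$.
Then $\pi$-a.e.\ point lies on a characteristic defined on $\R$, and the resulting flow $\Phi_s$ preserves $\pi$.
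For every $s$,
$$P\circ\Phi_s=P+\int_0^sQ\circ\Phi_{s'}\,\d s'\qquad\pi\text{-a.e.}$$
\end{lemma}

\begin{proof}
The first assertion follows from the superposition principle for $\pi_s\equiv\pi$ and the uniqueness of characteristics.
For the same two reasons, a nonnegative solution of the continuity equation carried by $\K$ is determined by its value at $s=0$. Let
$$P_s=P\circ\Phi_{-s}+\int_0^sQ\circ\Phi_{-s'}\,\d s'.$$
Testing against a smooth function and using the invariance of $\pi$, we get $\partial_s(P_s\pi)+\dv(VP_s\pi)=Q\pi$.
We may assume $P,Q$ real. On a bounded interval and for $C$ large, $(C+P_s-P)\pi$ is a nonnegative solution of
the continuity equation, equal to $C\pi$ at $s=0$. Hence $P_s=P$, and we compose with $\Phi_s$.
\end{proof}

\section{The Contraction Semigroup}
\label{Sem}

\noindent
In the history framework of Dafermos \cite{D70}, equations \eqref{SYS} and \eqref{GPL} take the form $\dot z=\A z$, where
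$$\A(u,\tilde u,\theta,\eta)=\Big(\tilde u,\ Lu-\delta\nabla\theta,\ \Delta\int_0^\infty\mu\eta\,\d s-\delta\dv\tilde u,\ T\eta+\theta\Big).$$
The domain $\D(\A)$ consists of the $z\in\H$ with $u$ and $\int_0^\infty\mu\eta\,\d s$ in $H^2$, with $\tilde u$ and $\theta$ in $H_0^1$, and with $\eta\in\D(T)$.
We have $2\,{\rm Re}\l\A z,z\r_\H=-\Gamma[\eta]$, and $\A$ generates a contraction semigroup $S(t)$ by the usual Lumer-Phillips argument.
A contraction semigroup on a Hilbert space, with generator $\A$, is exponentially stable if and only if
$\i\lambda-\A$ is bounded below uniformly in $\lambda\in\R$ (see \cite{PR}, and \cite{DP} for this form).

Let $\H_0\subset\H$ be the subspace where $\eta(s)\equiv\Theta$ does not depend on $s$. The orthogonal projection $\mathbb P$ onto $\H_0$
replaces $\eta$ with $\Theta=k^{-1}\int_0^\infty\mu\eta\,\d s$. For $Z=(u,\tilde u,\theta,\Theta)\in\H_0$ with $u,\Theta\in H^2$ and
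$\tilde u,\theta\in H_0^1$, we set
$$\A_0Z=(\tilde u,\ Lu-\delta\nabla\theta,\ k\Delta\Theta-\delta\dv\tilde u,\ \theta).$$
This operator is skew-symmetric, and it is inverted by solving two Dirichlet problems.
Hence it is skew-adjoint with compact inverse, and elliptic regularity gives
\begin{equation}
\label{REG}
\|Z\|_{H^{j+1}\times H^j\times H^j\times H^{j+1}}\leq C_j\|\A_0^jZ\|_\H.
\end{equation}

\begin{lemma}
\label{RED}
\begin{itemize}
\item[(i)] If $\|z\|_\H=1$ and $\|(\i\lambda-\A)z\|_\H\leq\eps\leq1$, then $Z=\mathbb Pz$ satisfies
$$\|z-Z\|_\H+\|(\i\lambda-\A_0)Z\|_\H+\|\nabla\Theta\|\leq C\sqrt\eps.$$
\item[(ii)] $S(t)$ is exponentially stable if and only if, for some $C>0$,
\begin{equation}
\label{HAU}
\|Z\|_\H\leq C\big(\|(\i\lambda-\A_0)Z\|_\H+\|\nabla\Theta\|\big),\qquad\forall\lambda\in\R,\ \forall Z\in\D(\A_0).
\end{equation}
\item[(iii)] If there are no isothermal modes, \eqref{HAU} holds for $\lambda$ in any bounded set.
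\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\Gamma[\eta]\leq2\eps$, which bounds $\|\eta\|_\M$. By \eqref{MEM}, the only nonzero component of
$\mathbb P\A z-\A_0Z$ is $k^{-1}\int_0^\infty\mu'\eta\,\d s$. Its $H_0^1$-norm is at most $k^{-1}\sqrt{\mu(0)\Gamma[\eta]}$.

(ii) The sufficiency of \eqref{HAU} follows from (i). Conversely, take a sequence of numbers $\lambda$ and unit vectors $Z$ along which
$(\i\lambda-\A_0)Z\to0$ and $\nabla\Theta\to0$. Since $\A_0$ is invertible, $\lambda$ stays away from $0$. Then
$\hat\mu=\int_0^\infty\mu(s)\e^{-\i\lambda s}\d s$ stays away from $k$, and $|\lambda\hat\mu|\leq2\mu(0)$. Let $z=(u,\tilde u,\theta,\eta)$, with
$$\eta(s)=\frac{k(1-\e^{-\i\lambda s})}{k-\hat\mu}\,\Theta.$$
Then $z\in\D(\A)$ and $\mathbb Pz=Z$. The first three components of $(\i\lambda-\A)z$ are those of $(\i\lambda-\A_0)Z$. The last one is
$$(\i\lambda\Theta-\theta)+\frac{\i\lambda\hat\mu}{k-\hat\mu}\,\Theta\to0.$$
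So $S(t)$ is not exponentially stable.

(iii) Otherwise, by compactness, $\A_0$ has an eigenvector with $\Theta=0$. The equations give $\theta=0$ and then $\dv u=0$, so $u$ is an isothermal mode.
\end{proof}

\begin{remark}
For the Cattaneo law, let $k=1/\tau$ and write $q=-k\nabla\Theta+q_0$, with $\Theta\in H_0^1$ and $\dv q_0=0$.
Then $\tau\|q\|^2=k\|\nabla\Theta\|^2+\tau\|q_0\|^2$. The part $q_0$ decouples and decays like $\e^{-\beta t/\tau}$.
The rest evolves in $\H_0$, with generator $Z\mapsto\A_0Z-\frac\beta\tau(0,0,0,\Theta)$, for which Lemma~\ref{RED} is immediate.
From now on the thermal law is used only through that lemma, so the proofs cover \eqref{CAT} as well.
\end{remark}

\section{Some Auxiliary Measures}
\label{Aux}

\noindent
We consider sequences indexed by a parameter $h\to0^+$. The index is omitted, and subsequences are extracted without notice.
We write $\Sigma=\R\times\partial\Omega$, $D=-\i\partial_{t,x}$, $D_x=-\i\nabla$ and $D_n=-\i\partial_n$.

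\subsection{Wave trains}
A sequence $w$ of smooth, possibly vector valued, functions on $\R\times\overline\Omega$ is {\it admissible} if, for every multi-index $\alpha$,
$$(hD)^\alpha w=O(1),\qquad(hD)^\alpha(\i h\partial_t-1)w=o(1),$$
both in $L^\infty(\R;L^2(\Omega))$ and in $L^2_{\rm loc}(\Sigma)$. If moreover $w_{tt}=c^2\Delta w$, we call it a {\it wave train of speed $c$}.
By interpolation, if an admissible sequence tends to zero in $L^2_{\rm loc}(\R\times\overline\Omega)$, so do all its derivatives $(hD)^\alpha w$.

A bounded sequence $Z\in\H_0$ is {\it monochromatic} if $Z$ is a combination of eigenvectors of $\i h\A_0$ with eigenvalues in
$[1-\eps_h,1+\eps_h]$, where $\eps_h\to0$. We then write $Z(t)=\e^{t\A_0}Z=(u,u_t,\theta,\Theta)$, and define $v$, $p$ and $p_\pm$ by
$$v=h(\Delta u-\nabla\dv u),\qquad p=p_++p_-=b\dv u-\delta\theta,\qquad \frac{p_+}{c_+^2}+\frac{p_-}{c_-^2}=\dv u.$$

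\begin{lemma}
\label{DEC}
Let $Z$ be monochromatic. Then the first derivatives of $u$ and $\Theta$ are admissible, $v$ is a wave train of speed $1$,
and $p_\pm$ are wave trains of speeds $c_\pm$. Moreover,
\begin{align}
\label{D1}
&hu_{tt}=v+h\nabla p,\qquad\dv v=0,\\
\label{D2}
&v=-h\nabla p,\qquad p_\pm=\alpha_\pm p\qquad\text{on }\Sigma,
\end{align}
and there are fixed vector polynomials $Q_\pm$ such that, in $L^\infty(\R;L^2(\Omega))$,
\begin{equation}
\label{D3}
p_\pm=Q_\pm(hD_x)\cdot\nabla\Theta+O\big(\|(\i h\A_0-1)Z\|_\H\big).
\end{equation}
\end{lemma}

\begin{proof}
The interior bounds follow from \eqref{REG}. The vector $W=(u,\Theta)$ vanishes on $\Sigma$ and solves
$$\mathcal PW=\big(u_{tt}-Lu+\delta\nabla\Theta_t,\ \Theta_{tt}-k\Delta\Theta+\delta\dv u_t\big)=0.$$
Here $\mathcal P=\sum_{i,j=0}^dG_{ij}\partial_i\partial_j$, with $\partial_0=\partial_t$ and real symmetric matrices $G_{ij}=G_{ji}$, and
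$\sum_{i,j\geq1}G_{ij}n_in_j$ is negative definite on $\partial\Omega$. For any smooth $U$ vanishing on $\Sigma$ and any bounded interval $I$,
the multiplier $n\cdot\nabla\overline U$ therefore gives Rellich's inequality
$$\|\partial_nU\|_{L^2(I\times\partial\Omega)}\leq C_I\sup_{t\in I}\big(\|\partial_{t,x}U\|+\|\mathcal PU\|\big).$$
Apply it to $U=h^jY_1\cdots Y_jW$, where the $Y_i$ are vector fields tangent to $\Sigma$. The commutator with $\mathcal P$
has order $j+1$, so the right-hand side is bounded. Higher normal derivatives are recovered from the equation.
The same estimates for $(\i h\A_0-1)Z\to0$ complete the proof of admissibility.

The first equation of the system is \eqref{D1}, and applying $\Delta-\nabla\dv$ to it gives $v_{tt}=\Delta v$.
The system also yields
$$(\dv u)_{tt}=\Delta p,\qquad p_{tt}=(b+k+\delta^2)\Delta p-kb\,\Delta\dv u.$$
By \eqref{SPEED}, these are equivalent to $\partial_t^2p_\pm=c_\pm^2\Delta p_\pm$. The boundary conditions give \eqref{D2}.
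Finally, modulo the error in \eqref{D3}, we have $h\nabla\theta=-\i\nabla\Theta$ and
$$\delta(-h^2\Delta)^j\theta=\sum_\pm(bc_\pm^{-2}-1)\,c_\pm^{-2j}\,p_\pm,\qquad j=1,2.$$
This system can be solved for $p_\pm$.
\end{proof}

\subsection{Interior and boundary measures}
We use the basic theory of semiclassical measures \cite{GL,ZW}.
A wave train $w$ of speed $c$ has a nonnegative Hermitian matrix measure $M$ on $\R\times\overline\Omega\times\{|\xi|=1/c\}$ such that
$$\int_{\R\times\Omega}\phi\,[Q_1(hD_x)w][Q_2(hD_x)w]^*\,\d t\,\d x\to\int\phi\,Q_1(\xi)\overline{Q_2(\xi)}\,\d M$$
for all $\phi\in C_c(\R\times\overline\Omega)$ and all polynomials $Q_1,Q_2$.
Indeed, let $M$ be the semiclassical measure of $1_\Omega w$. The functions $1_\Omega(hD)^\alpha w$ are locally bounded in the semiclassical
space $H^{1/4}$, so no mass escapes to infinite frequency. Commuting $hD$ with $1_\Omega$ produces layers on $\Sigma$ with density
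$O(h)$ in $L^2_{\rm loc}$, which are $O(h^{1/2})$ in $L^2_{\rm loc}$ after a frequency cutoff.
Note that $M$ is absolutely continuous with respect to $t$.

Finitely many traces $f_1,\dots,f_N$ on $\Sigma$ of scalar admissible sequences have a joint matrix measure on $T^*\Sigma$.
The time frequency is fixed, so this is a measure in $(t,x,\zeta)$, with $\zeta\perp n(x)$.
We split its density into $N$ matrices of rank at most one, and place them on $N$ copies of the phase space.
This gives a measure $\nu\geq0$ and {\it amplitudes} $\mathbf f_j$ such that
$$\int_\Sigma(\Op_h(a)f_i)\,\overline{f_j}\to\int a\,\mathbf f_i\,\overline{\mathbf f_j}\,\d\nu.$$
The symbol $a$ has compact support in $t$, and is either polynomial or compactly supported in the frequencies.
In particular, $\sum\Op_h(a_j)f_j\to0$ implies $\sum a_j\mathbf f_j=0$. All relations between amplitudes are meant $\nu$-a.e.

For a wave train $w$ of speed $c$, let $\bD$ and $\bN$ be the amplitudes of $w$ and $hD_nw$, and let
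$$r=c^{-2}-|\zeta|^2.$$
By the wave equation, $(hD_n)^2w$ has amplitude $r\bD$.

\begin{lemma}
\label{ELL}
Where $r<0$, we have $\bN=-\i\sqrt{-r}\,\bD$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the variable dual to $t$. Take $a\in C_c^\infty(\{|\zeta|>|\lambda|/c\})$, and put $\omega_c=\sqrt{|\zeta|^2-\lambda^2/c^2}$.
For $f\in L^2(\Sigma)$, consider $F=\Op_h(a\,\e^{\varrho\omega_c/h})f$ in normal coordinates, cut off to a collar of $\Sigma$.
The symbol and its derivatives on $T^*\Sigma$ are $O(\e^{-\eps|\varrho|/h})$ for some $\eps>0$. Hence, on each level set of $\varrho$,
$$\|h^2(\partial_t^2-c^2\Delta)F\|_{L^2}\leq C(h+|\varrho|)\,\e^{-\eps|\varrho|/h}\|f\|_{L^2(\Sigma)}.$$
The norm in $L^2(\R\times\Omega)$ is thus $O(h^{3/2})\|f\|_{L^2(\Sigma)}$. Green's formula for $w$ and $F$ gives
$\Op_h(a)^*h\partial_nw-\Op_h(a\omega_c)^*w=O(h^{1/2})$ in $L^2(\Sigma)$.
\end{proof}

\subsection{The transport identity}
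For $r\geq0$, let $\l F\r_r$ be the mean of $F(y)$ over $|y|\leq\sqrt r$, with $\l F\r_0=F(0)$. Set
$$G(y)=(\bN+y\bD)(\bN+y\bD)^*,$$
and define a matrix measure $\Lambda$ on $\Sigma\times\{|\xi|\leq1/c\}$ by
$$\int a\,\d\Lambda=\frac12\int_{r\geq0}\big\l a(t,x,\zeta+yn)\,G(y)\big\r_r\,\d\nu.$$

\begin{lemma}
\label{TRA}
For every smooth $a(t,x,\xi)$ with compact support in $t$,
\begin{equation}
\label{TR}
\int(\partial_ta+c^2\xi\cdot\nabla_xa)\,\d M=\frac{c^2}2\int_{r\geq0}\big\l\partial_y\big[a(t,x,\zeta+yn)\,G(y)\big]\big\r_r\,\d\nu.
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] $M$ vanishes on $\{x\in\partial\Omega,\ n\cdot\xi\neq0\}$;
\item[(ii)] $\Lambda=\varkappa M$ on $\{x\in\partial\Omega,\ n\cdot\xi=0,\ |\xi|=1/c\}$;
\item[(iii)] if $M=0$, then $\bN=0$ where $r\geq0$, and $\bD=0$ where $r>0$.
\end{itemize}
\end{lemma}

\begin{proof}
For two scalar wave trains of speed $c$, let
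\begin{align*}
J_0[w_1,w_2]&=\tfrac12\big(\i h\partial_tw_1\,\overline{w_2}+w_1\,\overline{\i h\partial_tw_2}\big)=w_1\overline{w_2}+o(1),\\
J[w_1,w_2]&=\tfrac{c^2}2\big(hD_xw_1\,\overline{w_2}+w_1\,\overline{hD_xw_2}\big).
\end{align*}
Then
\begin{equation}
\label{CUR}
\partial_tJ_0+\dv J=0.
\end{equation}
Take first $a=\phi(t,x)Q(\xi)$, with $Q$ a polynomial. Write $Q(\zeta+yn)=Q_0+Q_1y$ modulo $y^2-r$.
The two amplitudes of the wave train $Q(hD_x)w$ are $Q_0\bD+Q_1\bN$ and $Q_0\bN+rQ_1\bD$.
We apply \eqref{CUR} to the components of $Q(hD_x)w$ and $w$, multiply by $\phi$ and integrate.
In the limit, the left-hand side of \eqref{TR} equals
$$\frac{c^2}2\int\phi\,\big[Q_0(\bN\bD^*+\bD\bN^*)+Q_1(\bN\bN^*+r\bD\bD^*)\big]\,\d\nu.$$
The bracket vanishes for $r<0$, by Lemma~\ref{ELL}, and equals $\l\partial_y[QG]\r_r$ for $r\geq0$.
The general case follows by approximation in $C^1$.

Let $\psi\in C_c^\infty(\R)$ satisfy $\psi(0)=0$ and $\psi'(0)=1$. To get (i) and (ii), test with $\eps\psi(\varrho/\eps)a$ and
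$\eps\psi(n\cdot\xi/\eps)a$, respectively, and let $\eps\to0$. For (iii), test with $\phi(t)\,n\cdot\xi$ and use
$\l\partial_y[yG]\r_r=\bN\bN^*+r\bD\bD^*$.
\end{proof}

When $c=1$, properties (i) and (ii) and the positivity of the measures give
\begin{equation}
\label{GAM}
M=\gamma\,(M+\Lambda),\qquad\Lambda=(1-\gamma)(M+\Lambda)\qquad\text{on }\R\times\K.
\end{equation}

\subsection{The boundary relations}
Let $Z$ be monochromatic. From now on $\bD,\bN$ are the amplitudes of $v$, so that $r=1-|\zeta|^2$. Those of $p_\pm$ are $\bD_\pm,\bN_\pm$,
and $\bp=\bD_++\bD_-$. From \eqref{D2},
\begin{equation}
\label{B1}
\bD=-\i\big[\bp\,\zeta+(\bN_++\bN_-)\,n\big],\qquad\bD_\pm=\alpha_\pm\bp.
\end{equation}
The identity $\dv v=0$ and its normal derivative give
\begin{equation}
\label{B2}
n\cdot\bN=-\zeta\cdot\bD=\i|\zeta|^2\bp,\qquad\zeta\cdot\bN+r\,n\cdot\bD=0.
\end{equation}

\begin{lemma}
\label{BDY}
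\begin{itemize}
\item[(i)] Where $\zeta\in\E$, we have $\bD=-(n\cdot\bN)m$ outside the set
$X=\{|\zeta|=1/c_-,\ \bN_-\neq0\}$. Each time slice of $X$ is $\nu$-null.
\item[(ii)] Suppose $p_\pm\to0$ in $L^2_{\rm loc}(\R\times\overline\Omega)$. Then $(\bD,\bN)$ satisfies \eqref{REL} wherever $|\zeta|\leq1$,
and $n\cdot\bN=0$ if in addition $\zeta\notin\E$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Outside $X$, Lemma~\ref{ELL} gives $\bN_++\bN_-=-\i\omega\bp$. Hence $\bD=-\i|\zeta|^2\bp\,m$, and we use \eqref{B2}.
The claim on $X$ follows from Lemma~\ref{TRA}(ii) for $p_-$, whose interior measure does not charge time slices.

(ii) By Lemma~\ref{TRA}(iii), $X$ is null, which settles the case $\zeta\in\E$. By Lemmas~\ref{ELL} and~\ref{TRA}(iii), $\bN_\pm=0$ wherever $\bp=0$.
In view of \eqref{B1}-\eqref{B2}, it remains to show that $\bp=0$ when $|\zeta|\leq1$ and $\zeta\notin\E$.
For $|\zeta|<1/c_-$ this holds because $\bD_-=0$.

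The only case left is $c_-=1$ and $|\zeta|=1$. Then $(v,p_-)$ is a wave train of speed $1$, and the off-diagonal block of its measure vanishes.
Write \eqref{TR} for the entry $(v_j,p_-)$ with $a=\phi(t)n_j(x)$, and sum over $j$. This gives
$$0=\int_{|\zeta|\leq1}\phi\;n\cdot\big(\bN\,\overline{\bD_-}+\bD\,\overline{\bN_-}\big)\,\d\nu
=\i\alpha_-\int_{|\zeta|=1}\phi\,|\bp|^2\,\d\nu.$$
So $\bp=0$ there as well.
\end{proof}

\section{Proof of Theorem \ref{MAIN} (Sufficiency)}
\label{Suf}

\noindent
Assume that there are no isothermal modes and that $S(t)$ is not exponentially stable. We construct an isothermal ray.

\subsection{A stationary measure}
By Lemma~\ref{RED}, and after a complex conjugation if needed, there are unit vectors $Z$ with
$$(\i\A_0-1/h)Z\to0,\qquad\nabla\Theta\to0,\qquad h\to0^+.$$
We project $Z$ onto the eigenvalues of $\i\A_0$ within distance $1$ of $1/h$. This changes it by at most $\|(\i\A_0-1/h)Z\|_\H$
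and makes it monochromatic. We have $Z(t)=\e^{-\i t/h}Z+o(1)$, locally uniformly in $t$.
So the measure $M$ of $v$ is invariant under time translations, and $p_\pm\to0$ by \eqref{D3}. Hence also $\theta\to0$, and Lemma~\ref{BDY}(ii) applies.

The measure $M$ is not zero. Otherwise \eqref{D1} would give $u_t\to0$, hence $\nabla u=\i h\nabla u_t+o(1)\to0$, and so $Z\to0$.

Fix $\phi\in C_c^\infty(\R)$, nonnegative and of integral $1$. We multiply $M$, $\Lambda$ and $\nu$ by $\phi(t)$ and integrate out the time variable,
keeping the same names. Then \eqref{GAM} holds on $\K$, and \eqref{TR} holds for $a=a(x,\xi)$.

At a point of $\K$ with $x\in\partial\Omega$ and $\xi=\zeta+yn$, define the matrix
$$B=\frac{m\,n^{\top}}{1-y\,n\cdot m}.$$
It is bounded, since $n\cdot m$ is purely imaginary. Put $B=0$ for $x\in\Omega$.
By \eqref{REL} we have $\bD=-B(\bN+y\bD)$, so that $\partial_yG=-BG-GB^*$. Therefore \eqref{TR} and \eqref{GAM} give
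\begin{equation}
\label{MAT}
\dv\big(V(M+\Lambda)\big)=B\Lambda+\Lambda B^*.
\end{equation}

Next, define a scalar measure $\pi$ on $\K$ by
$$\int a\,\d\pi=\int a\,\d\tr M+\frac12\int_{r\geq0}\big(|\bN|^2+r|\bD|^2\big)\big\l a(x,\zeta+yn)\big\r_r\,\d\nu.$$
Lemma~\ref{ALG} gives $\tr G(y)=|\bN|^2+y^2|\bD|^2$. Thus $\tr(M+\Lambda)\leq\pi$, with equality on $\G$ and over $\Omega$.
In particular $\tr M=\gamma\pi$, and the trace of \eqref{TR} reads $\dv(V\pi)=0$.

\subsection{Conclusion of the proof}
Write $M+\Lambda=P\pi$, where $P$ is a bounded nonnegative Hermitian matrix, not $\pi$-a.e.\ zero. By \eqref{MAT},
$$\dv(PV\pi)=(1-\gamma)(BP+PB^*)\,\pi.$$
Moreover, $\dv v=0$ and Lemma~\ref{BDY}(ii) give, $\pi$-a.e.,
\begin{equation}
\label{CON}
P\xi=0\quad\text{where }\gamma>0,\qquad Pn=0\quad\text{where }\gamma<1\text{ and }\zeta\notin\E.
\end{equation}
We apply Lemma~\ref{FLOW} to each entry of $P$, and then Fubini's theorem. We find a characteristic defined on $\R$ along which \eqref{CON}
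holds for a.e.\ $s$, and $P$ agrees a.e.\ with a nonzero solution of
$$P'=(1-\gamma)(BP+PB^*).$$
This solution is $U(s)P(0)U(s)^*$, where $U'=(1-\gamma)BU$ and $U(0)=I$. Pick $e_0\neq0$ in the range of $P(0)$. Then
$e(s)=U(s)e_0$ never vanishes and lies in the range of $P(s)$.

We pass to the time variable of the corresponding ray. The first and third conditions in \eqref{POL} follow from \eqref{CON}.
At contact times which are not reflections we have $y=0$, so that $\d e=Be\,\d\sigma=(n\cdot e)m\,\d\sigma$.
During a reflection, $y$ decreases at unit speed from $\sqrt r$ to $-\sqrt r$. The solutions of $e'=Be$ are then
$$e=e^\circ-y\,(n\cdot e^\circ)\,m,$$
so the jump of $e$ is $2\sqrt r\,(n\cdot e^\circ)m=(n\cdot e^\circ)m\,\sigma(\{t\})$. The ray is isothermal.
\qed

\section{Proof of Theorem \ref{MAIN} (Necessity)}
\label{Nec}

\noindent
An isothermal mode rules out any decay. Suppose then that there is an isothermal ray $(x(t),\xi(t))$, with polarization
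$|e|=1$. After a time shift, $t=0$ is not a reflection. Let $x_0,\xi_0,e_0$ be the values at that time.
Fix $\varphi\in C_c^\infty(\{|x|<1\})$ of unit $L^2$-norm, and points $x_h\to x_0$ of $\Omega$ at distance at least $\sqrt h$ from the boundary. Set
$$\varphi_h(x)=h^{-d/4}\varphi\Big(\frac{x-x_h}{\sqrt h}\Big)\e^{\i\xi_0\cdot x/h}.$$
We first build a scalar wave following the ray, and then use it to test a solution of the system.

\subsection{A scalar wave packet}
Let $\Delta$ be the Dirichlet Laplacian. Let $w(0)$ be the spectral projection of $\varphi_h$ onto $|h\sqrt{-\Delta}-1|\leq h^{1/4}$, and put
$w(t)=\e^{-\i t\sqrt{-\Delta}}w(0)$. Since $(h^2\Delta+1)\varphi_h=O(h^{1/2})$, we have $w(0)-\varphi_h\to0$. By interpolation, the same is true
after applying $(hD_x)^\alpha$. The first part of the proof of Lemma~\ref{DEC} shows that $w$ is a wave train of speed $1$.
Let $M_w,\Lambda_w,\bN_w$ be the associated objects; note that $\bD_w=0$.

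\begin{lemma}
\label{PACK}
We have $M_w=\d t\otimes\delta_{(x(t),\xi(t))}$. The image of $\frac12|\bN_w|^2\nu$ in the variables $(t,x,\zeta)$ is $\d\sigma\otimes\delta_{(x(t),\zeta(t))}$.
\end{lemma}

\begin{proof}
Write $M_w=\d t\otimes\mm_t$, with probability measures $\mm_t$. By \eqref{TR}, $t\mapsto\int a\,\d\mm_t$ has locally bounded variation for smooth $a$.
So the one-sided limits $\mm_{t\pm}$ exist.

Let $\phi(x)$ be a smooth function and $Y(x)$ a smooth field tangent to $\partial\Omega$. By \eqref{CUR}, the functions
$$t\mapsto\int_\Omega\phi\,J_0[w,w]\,\d x,\qquad t\mapsto\sum_j\int_\Omega Y_j\,J_0[hD_{x_j}w,w]\,\d x$$
are Lipschitz uniformly in $h$, because their boundary fluxes vanish. Hence
$$\int\phi\,\d\mm_{0\pm}=\phi(x_0),\qquad\int Y\cdot\xi\,\d\mm_{0\pm}=Y(x_0)\cdot\xi_0.$$
As $t=0$ is not a reflection, we can take $Y(x_0)=\xi_0$. Since $|\xi|=1$, it follows that $\mm_{0\pm}=\delta_{(x_0,\xi_0)}$.

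Fix $t_1>0$, and let $\pi$ be the restriction of $M_w+\Lambda_w$ to $0<t<t_1$. Consider the field $W=1_{\{0<t<t_1\}}(\gamma,V)$ on $[0,t_1]\times\K$.
By \eqref{TR} and \eqref{GAM},
$$\dv(W\pi)=\delta_0\otimes\mm_{0+}-\delta_{t_1}\otimes\mm_{t_1-}.$$
So, for every $R>0$, the measures
$$\pi_s=\pi+(R-s)\,\delta_0\otimes\mm_{0+}+s\,\delta_{t_1}\otimes\mm_{t_1-},\qquad0\leq s\leq R,$$
solve the continuity equation for $W$. Apply the superposition principle.
A curve which starts at $t=0$ and reaches $t=t_1$ ends at $(x(t_1),\xi(t_1-))$, by Lemma~\ref{UNIQ}.
The curves which do not start at $t=0$ have the same total mass as $\pi$, independently of $R$. Letting $R\to\infty$, we get
$\mm_{t_1-}=\delta_{(x(t_1),\xi(t_1-))}$. Negative times are treated in the same way.

Finally, use \eqref{TR} with $a=(n\cdot\xi)\,a_1(t,x,\xi-(n\cdot\xi)n)$. By the chain rule along the ray, the left-hand side is
$\int a_1(t,x(t),\zeta(t))\,\d\sigma$. The right-hand side is $\frac12\int a_1|\bN_w|^2\d\nu$, since $\bN_w=0$ for $r<0$ by Lemma~\ref{ELL}.
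\end{proof}

\subsection{A shear wave along the ray}
Let $Z^0=(-he_0\varphi_h,\ \i e_0\varphi_h,\ 0,\ 0)$. Since $e_0\cdot\xi_0=0$, we have $(\i h\A_0-1)Z^0=O(h^{1/2})$.
The projection $Z$ of $Z^0$ onto $|\i h\A_0-1|\leq h^{1/4}$ is monochromatic. As above,
$$\|Z\|_\H^2\to2,\qquad v(0)=e_0\varphi_h+o(1).$$
Consider the wave train $(v,w)$. By Lemma~\ref{PACK} and the Cauchy-Schwarz inequality, the off-diagonal block of its measure is
$f(t)M_w$, where $f:\R\to\C^d$ satisfies
\begin{equation}
\label{CS}
\int_I|f|^2\,\d t\leq\lim_{h\to0}\int_I\|v\|^2\,\d t
\end{equation}
on every bounded interval $I$. Also $f\cdot\xi=0$, because $\dv v=0$.
Likewise, the images of $\frac12\bD\overline{\bN_w}\,\nu$ and $\frac12\bN\overline{\bN_w}\,\nu$ have densities $\mathsf D(t)$ and $\mathsf N(t)$
with respect to $\d\sigma\otimes\delta_{(x(t),\zeta(t))}$.

The off-diagonal block of \eqref{TR}, with $a=\phi(t)$ and $a=\phi(t)\xi_j$, gives
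$$\d f=-\mathsf D\,\d\sigma,\qquad\d(\xi_jf)=-(\zeta_j\mathsf D+n_j\mathsf N)\,\d\sigma.$$
Comparing with the Leibniz rule, we find $\mathsf N=f^\circ$. We claim that
$$\d(f\cdot\overline e)=\big[-\mathsf D\cdot\overline{e^\circ}+f^\circ\cdot\overline{(n\cdot e^\circ)m}\,\big]\,\d\sigma=0.$$
Where $\zeta\notin\E$, we have $m=0$, and $e^\circ$ is orthogonal to $n$ and $\zeta$ by \eqref{POL} and \eqref{AVE}.
On the other hand, $\mathsf D$ is a combination of $n$ and $\zeta$ by \eqref{B1}.
Where $\zeta\in\E$, Lemma~\ref{BDY}(i) gives $\mathsf D=-(n\cdot f^\circ)m$. The set $X$ plays no role, since
$|\zeta(t)|=1/c_-<1$ can hold only at reflections, which are countably many. So \eqref{AVE} and Lemma~\ref{ALG} apply, and the claim follows.

To identify the constant $f\cdot\overline e$, let $F_h(t)=\int_\Omega J_0[v,w]\,\d x$. Then $F_h\to f$ in distributions, $F_h(0)\to e_0$,
and $\dot F_h=-\frac12\int_{\partial\Omega}v\,\overline{hD_nw}$. By Lemma~\ref{PACK}, for $\eps\leq1$,
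$$\limsup_{h\to0}\,\sup_{|t|\leq\eps}|F_h(t)-e_0|\leq C\sigma([-\eps,\eps])^{1/2}.$$
Since $\sigma(\{0\})=0$, we get $f(0\pm)=e_0$. Therefore $f\cdot\overline e\equiv1$ and $|f|\geq1$.

\subsection{Conclusion of the proof}
We work in $L^2(I\times\Omega)$, for a bounded interval $I$. By \eqref{D1},
$$u_t=\i(v+h\nabla p)+o(1),\qquad\partial_ju=-h\partial_j(v+h\nabla p)+o(1).$$
In each sum the two terms are orthogonal up to a boundary integral of size $O(h)$, since $\dv v=0$.
Also, the norms of $h\nabla v$ and $v$ have the same limit. Conservation of energy then gives
$$2|I|\geq\limsup_{h\to0}\int_I\big(2\|v\|^2+\|h\nabla p\|^2+k\|\nabla\Theta\|^2\big)\,\d t.$$
By \eqref{CS} and $|f|\geq1$, we conclude that
\begin{equation}
\label{COLD}
\int_I\big(\|h\nabla p\|^2+\|\nabla\Theta\|^2\big)\,\d t\to0.
\end{equation}
Suppose that \eqref{HAU} holds. Apply it to the Fourier transform of $\psi(t/R)Z(t)$, where $0\neq\psi\in C_c^\infty(\R)$.
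Plancherel's theorem and \eqref{COLD} give, as $h\to0$,
$$\|\psi\|_{L^2(\R)}\leq CR^{-1}\|\psi'\|_{L^2(\R)}.$$
This is false for large $R$. By Lemma~\ref{RED}, $S(t)$ is not exponentially stable.
\qed

\section{Proof of Theorem \ref{POLY}}
\label{Poly}

\noindent
The spectrum of $\A$ on $\i\R$ consists of approximate eigenvalues, so it is empty by Lemma~\ref{RED}(i) and (iii).
By the theorem of Borichev and Tomilov \cite{BT}, the bound $\|S(t)\A^{-1}\|=O(t^{-1/2})$ is then equivalent to
$\|(\i\lambda-\A)^{-1}\|=O(\lambda^2)$ as $|\lambda|\to\infty$.
Suppose that the latter fails. Using Lemma~\ref{RED}(i) and projecting as in Section~\ref{Suf}, we obtain a monochromatic $Z$ with
$$\|Z\|_\H\to1,\qquad(\i h\A_0-1)Z=o(h^2),\qquad\nabla\Theta=o(h).$$
In particular $Z(t)=\e^{-\i t/h}Z+o(h)$, locally uniformly in $t$.

The vorticity $\varpi=\partial_1u_2-\partial_2u_1$ is a wave train of speed $1$, and $v=h\nabla^\perp\varpi$.
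As in Section~\ref{Suf}, its measure has the form $\d t\otimes M$ with $M\neq0$. By \eqref{D2},
\begin{equation}
\label{CR}
\nabla^\perp\varpi=-\nabla p\qquad\text{on }\Sigma.
\end{equation}

\subsection{The boundary values of the vorticity}
It suffices to work at $t=0$. By \eqref{D3} and interpolation, $(hD_x)^\alpha p_\pm=O(h^{3/4})$ in $L^2(\Omega)$ for all $\alpha$.
Taking traces costs a factor $h^{-1/2}$. So \eqref{CR} gives
\begin{equation}
\label{HF}
h\nabla\varpi\to0\qquad\text{in }L^2(\partial\Omega).
\end{equation}

At low tangential frequencies we can do better. Let $s$ be the arclength, and let $\psi\in C_c^\infty(-1/c_+,1/c_+)$ be real and equal to $1$ near $0$.
Its support lies in the hyperbolic region for both speeds $c=c_\pm$. Given $f$ of norm one in $L^2(\partial\Omega)$,
the standard WKB construction solves $(c^2h^2\Delta+1)F=0$ in a fixed collar, with Cauchy data $F=\psi(hD_s)f$ and $\partial_nF=0$, up to errors $O(h^\infty)$.
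Cutting $F$ off inside the collar, we get
$$(c^2h^2\Delta+1)F=hF_1+O(h^\infty).$$
Here $F_1$ is supported in a fixed compact subset of $\Omega$, and all derivatives $(hD_x)^\alpha$ of $F$ and $F_1$ are bounded in $L^2$, uniformly in $f$.

Now $(c_\pm^2h^2\Delta+1)p_\pm=o(h^2)$. Moreover $\l p_\pm,F_1\r=o(h)$, by \eqref{D3} and integration by parts.
Green's formula yields $\psi(hD_s)\partial_np_\pm\to0$ in $L^2(\partial\Omega)$. Hence $\partial_s\psi(hD_s)\varpi\to0$, by \eqref{CR}.
On the other hand, $(1-\psi(hD_s))\varpi\to0$ by \eqref{HF}.

By Poincar\'e's inequality, $\varpi$ is therefore a constant plus $o(1)$ on each component of $\partial\Omega$. Also $hD_n\varpi\to0$. So \eqref{TR} becomes
\begin{equation}
\label{NOR}
\int\xi\cdot\nabla_xa\,\d M=\int_{\partial\Omega}\big[a(x,n)-a(x,-n)\big]\,\Xi\,\d s,
\end{equation}
with $\Xi\geq0$ locally constant. The choice $a=x\cdot\xi$ shows that $\Xi\not\equiv0$.

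\subsection{The shape of the domain}
Let $\ell_\pm(x)$ be the oriented line through $x\in\partial\Omega$ with direction $\pm n(x)$. The maps $\ell_\pm$ are immersions of $\partial\Omega$
into the cylinder of oriented lines. Integrating \eqref{NOR} along lines, we find
$$\int a\,\d M=\int_{\partial\Omega}\Xi\int_0^\infty\big[a(x-tn,-n)-a(x+tn,n)\big]\,\d t\,\d s$$
for compactly supported $a$. By the area formula, $M$ is an integral of step functions on lines $\ell$, with respect to the one-dimensional
Hausdorff measure in $\ell$. The step function jumps up by $\Xi(x)/|\ell_-'(x)|$ at each $x$ with $\ell_-(x)=\ell$, and down by
$\Xi(x)/|\ell_+'(x)|$ at each $x$ with $\ell_+(x)=\ell$. For a.e.\ $\ell$, it vanishes outside $\overline\Omega$.

Consequently, for a.e.\ $x$ with $\Xi(x)>0$, the inner normal from $x$ first leaves $\overline\Omega$ at a point $x^*$ such that
$$\ell_+(x^*)=\ell_-(x),\qquad\Xi(x)\,|\ell_+'(x^*)|=\Xi(x^*)\,|\ell_-'(x)|.$$
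The two immersions cross transversally at most countably many times, so $\ell_-'(x)$ and $\ell_+'(x^*)$ are parallel for a.e.\ such $x$.
Let $l=|x-x^*|$, and let $\varkappa(x)$ be the curvature. When $x$ moves at unit speed, its normal line moves sideways at $x^*$ with speed $|1-\varkappa(x)l|$.
Therefore
$$\Xi(x)=\Xi(x^*)\,|1-\varkappa(x)\,l|.$$
The number $l$ is a critical value of the distance on $\partial\Omega\times\partial\Omega$, and these values form a null set by Sard's theorem.
As $\Xi$ takes finitely many values, the smooth function $\varkappa$ maps $\{\Xi>0\}$ onto a null set.
So every component of $\{\Xi>0\}$ is a circle.

Two nonconcentric circles share only one normal line. Thus, for a.e.\ $x$ on one of these circles, $x^*$ lies on the same circle
or on the adjacent concentric one. The segments $[x,x^*]$ are dense in a disc or an annulus bounded by components of $\partial\Omega$.
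By connectedness, $\Omega$ is that disc or annulus. Both have isothermal modes, of the form $f(|x|)x^\perp$ with the origin at the center.
This is a contradiction.
\qed

\section{More on the Comparison with the Fourier Model}
\label{More}

\noindent
We finally prove Theorem~\ref{COMP}. The following obstruction goes back to \cite{BL,LZ}. We derive it in the form needed here.

\begin{proposition}
\label{FOUR}
Let $d=2$. If some ray has no reflection with $0<|\zeta|<1/\sqrt b$, the Fourier system is not exponentially stable.
\end{proposition}

\begin{proof}
Consider the Lam\'e system $u_{tt}=Lu$, with generator $\A_L$. Formulas \eqref{D1}-\eqref{D2} hold with
$p=p_-=b\dv u$, $c_-=\sqrt b$, $\alpha_-=1$, and no wave $p_+$. With these values the ray is isothermal, by Proposition~\ref{EXPL}(ii).
Section~\ref{Nec} applies with the last two components of $Z$ deleted, and gives $h\nabla p\to0$. By \eqref{D1}, $\dv u_t\to0$ in $L^2(I;H^{-1})$.
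The final Plancherel argument then provides numbers $\lambda$ and unit vectors $(u,\tilde u)$ such that
$$(\i\lambda-\A_L)(u,\tilde u)\to0,\qquad\|\dv\tilde u\|_{H^{-1}}\to0.$$
Solve $\i\lambda\theta-\beta^{-1}\Delta\theta=-\delta\dv\tilde u$ with $\theta\in H_0^1$. Then
$\|\nabla\theta\|\leq\beta\delta\|\dv\tilde u\|_{H^{-1}}\to0$. So the vectors $(u,\tilde u,\theta)$ violate the uniform resolvent bound for the Fourier system.
\end{proof}

Isothermal modes are common to all thermal laws. By Proposition~\ref{EXPL}, an isothermal ray in the plane has no reflection with
$0<|\zeta|<\min\{1,1/c_-\}$, and this bound exceeds $1/\sqrt b$. Part (i) of Theorem~\ref{COMP} follows.

For part (ii) we need a special domain. Plane billiards with no orbit of period two are known to exist (see \cite{BeG}). Ours must also carry a particular gliding ray.

\begin{proposition}
\label{STAR}
There is a smooth plane domain $\Omega_*$, with no contacts of infinite order, which has no double normals and no isothermal modes,
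but has a ray all of whose reflections are normal.
\end{proposition}

\begin{proof}
We identify $\R^2$ with $\C$ and measure directions in degrees. Let $H$ be the closed hexagon $B_0A_0B_1A_1B_2A_2$, where
$$B_0=0,\quad B_1=1,\quad B_2=\e^{\i\pi/3},\qquad A_0=\e^{7\i\pi/6},\quad A_1=B_1+\e^{-\i\pi/6},\quad A_2=B_2+\i.$$
It is invariant under a rotation by $120$ degrees. Starting from $B_0A_0$, its edges have outer normals
$$120,\quad285,\quad240,\quad45,\quad0,\quad165.$$
For $x\in\partial H$, let $N(x)$ be the outer normal or, at a vertex, the shorter closed arc between the two normals.
As the only exception, we enlarge $N(B_2)$ from $[0,45]$ to $[0,75]$.

\smallskip\noindent
{\it Step 1. No segment $[x,x']\subset H$ has its direction in $N(x')$ and the opposite direction in $N(x)$.}
Suppose $x=A_1$. The direction lies in $[135,150]$, which contains no edge normal, so $x'$ is a vertex.
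From $A_1$, the vertices $A_2,B_2,B_1,B_0,A_0$ are seen in the directions $120,135,150,165,180$. Hence $x'$ is $B_1$ or $B_2$.
This is impossible, as $N(B_2)\subset[0,75]$ and $N(B_1)\subset[240,315]$.
The rotated inclusions hold too, so no $A_j$ is an endpoint.

At all remaining points except $B_2$, we have $N(x)\subset[0,45]$ modulo $120$. The opposite directions lie in $[60,105]$ modulo $120$.
So we may assume that $x=B_2$ and that the direction lies in $[240,255]$. Then $x'$ belongs to the edge $B_1A_1$.
But this edge is seen from $B_2$ in the directions $[300,315]$.

\smallskip\noindent
{\it Step 2. The domain.}
Round off each vertex $x$ within distance $\eps$, keeping the normal in $N(x)$. Do it so that the roundings of $A_0$ and $A_1$ contain circular arcs
with distinct centers. At $B_2$, let the normal decrease from $45$ to $15$, increase to $75$, and decrease to $0$,
with two simple inflection points. The arc between these points is convex.

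The perpendiculars from $B_2$ to the edges $A_0B_1$ and $A_2B_0$ have directions $285$ and $165$. They run inside $H$ and end at interior points of those edges.
So for small $\eps$ the following path is a ray. It leaves $A_0B_1$ normally, in the direction $105$, and reaches the first inflection point tangentially.
It glides along the convex arc and leaves it in the direction $165$. It then hits $A_2B_0$ normally and retraces its course.

Lastly, perturb the boundary slightly so that the curvature has only simple zeros. We leave unchanged the two circular arcs,
a neighborhood of the convex arc, and the points and tangents at the two normal reflections. The ray survives.
Call $\Omega_\eps$ the resulting domain, the perturbation having $C^1$-size $o(1)$.

If $\Omega_\eps$ had double normals along a sequence $\eps\to0$, a limit of them would contradict Step 1.
The limit is not a point, because each $N(x)$ is shorter than a half circle. We take $\Omega_*=\Omega_\eps$ with $\eps$ small.

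\smallskip\noindent
{\it Step 3. There are no isothermal modes.}
Let $u$ be one, with vorticity $\varpi$. Then $\nabla^\perp\varpi=-\lambda^2u$, so $\nabla\varpi=0$ on the boundary.
Consider the angular derivative of $\varpi$ about the center of either circular arc. It solves the Helmholtz equation and has zero Cauchy data on that arc.
By Holmgren's theorem and analyticity, it vanishes in $\Omega_*$. The two centers are distinct, so $\nabla\varpi\equiv0$ and $u=0$.
\end{proof}

On $\Omega_*$ the Fourier system is not exponentially stable, by Proposition~\ref{FOUR}. If $\chi_g>0$, the ray just constructed is isothermal,
so $S(t)$ is not exponentially stable either. If $\chi_g\leq0$, an isothermal ray would lie on a line, and so would bounce along a double normal.
There are none, and Theorem~\ref{MAIN} gives exponential stability. This completes the proof of Theorem~\ref{COMP}.
\qed

\end{document}
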